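\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Algebras of pseudo-roots have quadratic Groebner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal algebra $Q_n$ of pseudo-roots of a noncommutative polynomial,
defined by Gelfand, Retakh, and Wilson, is Koszul by a theorem of Piontkovski
and of Serconek and Wilson. We give a short proof of this theorem by showing
that, after a linear change of generators, the defining relations of $Q_n$
already form a Groebner basis.
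\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field. The quadratic $k$--algebra $Q_n$ was defined
in~\cite{grw} to describe simultaneously the $n!$ factorizations of a generic
noncommutative polynomial of degree $n$. Its Hilbert series was found
in~\cite{ggrsw}, and its Koszulity was proved independently in~\cite{pi}
and~\cite{sw}.

The proof in~\cite{pi} replaces $Q_n$ by an associated graded algebra
$\gr Q_n$, computes a Groebner basis of $\gr Q_n$ with elements of degree up to
$n$, and then shows by induction that the Koszul complex is acyclic. The proof
in~\cite{sw} uses distributive lattices of subspaces. Later proofs, discussed
in Section~\ref{s-add}, also pass through $\gr Q_n$.

We work in $Q_n$ itself. If suitable pseudo-roots are taken as generators,
then the leading words of the relations can be read off at once, and a single
identity, which compares the six factorizations of a cubic, resolves all
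overlaps. Thus $Q_n$ has a quadratic Groebner basis, and Priddy's criterion
gives

\begin{theorem}
\label{main}
For every field $k$ and every $n\ge 2$, the algebra $Q_n$ is Koszul.
\end{theorem}

The same leading words also give

\begin{cor}
\label{c-dim}
The global dimension of $Q_n$ equals $n$.
\end{cor}

Nothing about $Q_n$ is assumed except its definition. In particular, we use
neither a known linear basis nor the Hilbert series.

\section{Koszulity}

A connected graded algebra $Q$ is Koszul if $\ext^p_Q(k,k)$ is concentrated in
internal degree $p$ for every $p$. We need two textbook facts.

Let $V$ be a finite-dimensional space with a totally ordered basis, and let
$Q=T(V)/(R)$ with $R\subset V\otimes V$. Compare words of equal length
lexicographically from the left. The \emph{leading word} $\widehat a$ of a
nonzero homogeneous $a\in T(V)$ is the largest word occurring in $a$, so
$\widehat{ab}=\widehat a\,\widehat b$. Let $L$ be the set of leading words of
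nonzero elements of $R$; then $|L|=\dim R$. A word is \emph{normal} if it has
no subword in $L$. The normal words span $Q$.

\smallskip
\noindent
\textbf{Diamond lemma} (\cite{be}; \cite[Ch.~4, Theorem~2.1]{pp}).
\emph{If the normal words of length three are linearly independent in $Q$, then
all normal words form a basis of $Q$.} In this case $Q$ is said to have a
quadratic Groebner basis, or to be a PBW algebra.

\smallskip
\noindent
\textbf{Priddy's theorem} (\cite{pri}; \cite[Ch.~4, Theorems~3.1 and~4.1]{pp}).
\emph{If the normal words form a basis of $Q$, then $Q$ is Koszul. Moreover,
$\dim\ext^p_Q(k,k)$ is the number of words of length $p$ all of whose subwords
of length two lie in $L$.}

\subsection{Generators and relations of $Q_n$}

From now on, $V$ has the basis $r_A$, where $\es\ne A\subset\{1,\dots,n\}$, and
$r_\es=0$. We write $A\sm i$ for $A\sm\{i\}$. By definition,
$Q_n=T(V)/(R)$, where $R$ is spanned by the elements
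$$
f_{A;i,j}=r_A(r_{A\sm i}-r_{A\sm j})+(r_{A\sm i}-r_{A\sm j})r_{A\sm\{i,j\}}
-r_{A\sm i}^2+r_{A\sm j}^2
$$
for distinct $i,j\in A$. In terms of the \emph{pseudo-roots}
$e_{A,i}=r_A-r_{A\sm i}$, where $i\in A$, these elements become
\begin{equation}
\label{e-f}
f_{A;i,j}=e_{A,i}\,e_{A\sm i,j}-e_{A,j}\,e_{A\sm j,i}.
\end{equation}
For distinct $i,j,l\in A$, put
$$
w_{A;i,j,l}=\sum_{(a,b,c)}\sgn(a,b,c)\;
e_{A,a}\,e_{A\sm a,b}\,e_{A\sm\{a,b\},c},
$$
where $(a,b,c)$ runs over the six permutations of $(i,j,l)$.

\begin{lemma}
\label{l-cube}
For distinct $i,j,l\in A$, the following hold in $T(V)$.

(a) $f_{A;i,j}+f_{A;j,l}+f_{A;l,i}=f_{A\sm i;j,l}+f_{A\sm j;l,i}+f_{A\sm l;i,j}$.

(b) $w_{A;i,j,l}\in RV\cap VR$.
\end{lemma}

\begin{proof}
Let $t$ be a central variable. The sum
$e_{A,i}+e_{A\sm i,j}=r_A-r_{A\sm\{i,j\}}$ is symmetric in $i,j$,
so~\eqref{e-f} can be rewritten as
$$
f_{A;i,j}=(t-e_{A,i})(t-e_{A\sm i,j})-(t-e_{A,j})(t-e_{A\sm j,i}).
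$$
Consider the polynomial
$$
\sum_{(a,b,c)}\sgn(a,b,c)\,(t-e_{A,a})(t-e_{A\sm a,b})(t-e_{A\sm\{a,b\},c}).
$$
Grouping its six terms first by $c$ and then by $a$, we see that it equals
$$
\sum_{\mathrm{cyc}} f_{A;a,b}\,(t-e_{A\sm\{a,b\},c})
=\sum_{\mathrm{cyc}} (t-e_{A,a})\,f_{A\sm a;b,c},
$$
where $(a,b,c)$ now runs over the three cyclic shifts of $(i,j,l)$. The
coefficients of $t$ give~(a). The constant term is $-w_{A;i,j,l}$, which
gives~(b).
\end{proof}

\subsection{Groebner basis of $Q_n$}

Write $A_{\le i}=\{a\in A\mid a\le i\}$. Our new generators are
$$
z_A=e_{A,\max A}\qquad(A\ne\es).
$$
They form a basis of $V$, because $r_A=\sum_{a\in A}z_{A_{\le a}}$. Fix any
total order on them such that
$$
z_A>z_B\quad\text{whenever}\quad\max A<\max B.
$$
All words below are words in the letters $z_A$. Subtract the expansion of
$r_{A\sm i}$ from that of $r_A$. The terms with $a<i$ cancel, and the terms
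with $a>i$ are smaller than $z_{A_{\le i}}$. Hence
\begin{equation}
\label{e-lead}
\widehat{e_{A,i}}=z_{A_{\le i}}.
\end{equation}

\begin{lemma}
\label{l-lead}
The set $L$ consists of the words $z_Bz_C$ such that, for $i=\max B$,
$$
i<\max C\quad\text{and}\quad C_{\le i}=B\sm i.
$$
\end{lemma}

\begin{proof}
For $i\in A$ with $i<m=\max A$, put
$$
g_{A,i}=f_{A;i,m}=e_{A,i}\,z_{A\sm i}-z_A\,e_{A\sm m,i}.
$$
These elements span $R$, by induction on $|A|$. Indeed, if $m\in\{i,j\}$, then
$f_{A;i,j}$ is $g_{A,i}$ or $-g_{A,j}$. Otherwise, Lemma~\ref{l-cube}(a) with
$l=m$ expresses $f_{A;i,j}+g_{A,j}-g_{A,i}$ through relations indexed by
smaller sets.

Since $z_{A_{\le i}}>z_A$, formula~\eqref{e-lead} gives
$\widehat{g_{A,i}}=z_{A_{\le i}}z_{A\sm i}$. This word satisfies the stated
conditions. Conversely, each word $z_Bz_C$ satisfying them arises from exactly
one pair $(A,i)$, namely $i=\max B$ and $A=C\cup\{i\}$. So the $g_{A,i}$ span
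$R$ and have distinct leading words, and these words therefore make up $L$.
\end{proof}

\begin{prop}
\label{p-gb}
The normal words form a basis of $Q_n$. That is, the elements $g_{A,i}$ form a
quadratic Groebner basis.
\end{prop}

\begin{proof}
Let $O$ be the set of \emph{overlaps}, that is, of words $z_Bz_Cz_D$ with
$z_Bz_C\in L$ and $z_Cz_D\in L$. Take one of them, and let $i,j,l$ be the
maxima of $B,C,D$. By Lemma~\ref{l-lead},
$$
i<j<l,\qquad C_{\le i}=B\sm i,\qquad D_{\le j}=C\sm j.
$$
In particular, $i,j\notin D$, and the set $A=D\cup\{i,j\}$ satisfies
$$
A_{\le i}=B,\qquad (A\sm i)_{\le j}=C,\qquad (A\sm\{i,j\})_{\le l}=D.
$$
By~\eqref{e-lead}, the summand of $w_{A;i,j,l}$ indexed by $(a,b,c)$ has the
leading word
$$
z_{A_{\le a}}\;z_{(A\sm a)_{\le b}}\;z_{(A\sm\{a,b\})_{\le c}},
$$
whose three index sets have maxima $a,b,c$. By the choice of the order, the
largest of these six words occurs only for $(a,b,c)=(i,j,l)$, and it is
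$z_Bz_Cz_D$. Thus, by Lemma~\ref{l-cube}(b), every overlap is the leading word
of an element of $RV\cap VR$. It follows that $\dim(RV\cap VR)\ge|O|$, so
$$
\dim(RV+VR)\le 2\,|L|\dim V-|O|.
$$
The right-hand side is exactly the number of non-normal words of length three.
Hence the dimension of $(Q_n)_3=V^{\otimes3}/(RV+VR)$ is at least the number of
normal words of length three. These words span $(Q_n)_3$, so they are linearly
independent, and the Diamond lemma applies.
\end{proof}

\subsection{Algebra $Q_n$ is Koszul}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{c-dim}]
By Proposition~\ref{p-gb} and Priddy's theorem, $Q_n$ is Koszul.

If all subwords of length two of $z_{A_1}\cdots z_{A_p}$ lie in $L$, then
$\max A_1<\dots<\max A_p$ by Lemma~\ref{l-lead}, so $p\le n$. The word
$z_{\{1\}}z_{\{2\}}\cdots z_{\{n\}}$ has this property. Therefore $n$ is the
largest $p$ with $\ext^p_{Q_n}(k,k)\ne0$, and for a connected graded algebra
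this number is the global dimension.
\end{proof}

\section{Addition}
\label{s-add}

Theorem~\ref{main} has been extended to splitting algebras of many other
posets. Simplicial complexes are treated in~\cite{rsw}, regular CW complexes
in~\cite{cps}, and Cohen--Macaulay posets in~\cite{ks,sh}. These papers prove
that an associated graded algebra, or its quadratic dual, is Koszul. To
deduce Theorem~\ref{main} from them one must also identify the associated
graded algebra; for instance, the explicit resolution in~\cite{sh} relies on
the basis theorem of~\cite{grsw}. Our argument needs neither step. It is
specific to $Q_n$, and makes no claim about $\gr Q_n$ or about other posets.

Several ingredients above are known. The pseudo-roots and the form~\eqref{e-f}
of the relations come from~\cite{grw}, and identities close to
Lemma~\ref{l-cube} appear in the proof of the basis theorem
in~\cite[\S1.4]{grw}. Alternating sums such as $w_{A;i,j,l}$ are the usual
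generators of the Koszul complex; compare the elements $S(A:B)$
in~\cite{ggrsw,pi}. The $z_A$ are an instance of the ``distinguished edge''
generators of~\cite{grsw} (see also~\cite[\S2]{sh}). The choice of the
increasing permutation in Proposition~\ref{p-gb} mirrors the standard
lexicographic shelling of the Boolean lattice; for the link between such
shellings and Groebner bases of incidence algebras, see~\cite{qu}. The
contribution of this note is to order the $z_A$ by their maxima rather than by
cardinality, which yields Proposition~\ref{p-gb}. We are not aware of an
earlier proof that $Q_n$ is a PBW algebra.

\end{document}
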